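\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ot}{\otimes}
\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\Kir}{\mathrm{Kir}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
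\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FK}{\underline{\mathrm{FK}}}
\newcommand{\Ru}{R[u^{\pm1}]}

\begin{document}
\title[Continuous fields and complexes of sheaves]{Continuous Fields of
Kirchberg Algebras and Periodic Complexes of Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all separable continuous fields of stable Kirchberg algebras
satisfying the UCT over locally compact metrisable spaces of dimension at
most one. Their isomorphism classes correspond bijectively to the
quasi-isomorphism classes of $\ZZ/2$-graded complexes of sheaves of abelian
groups with countable compactly supported cohomology. The same holds in
any finite dimension $d$ once the primes $p$ with $2p-2\le d$ are inverted.
We also show that over an interval the total K-theory of all subintervals
is not a complete invariant.
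\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Kirchberg and Phillips \cite{Phi,Gabe}, a stable
Kirchberg algebra satisfying the universal coefficient theorem (UCT) is
determined by its $\ZZ/2$-graded K-theory group, and every countable graded
group occurs. For nonsimple algebras with primitive spectrum $X$, Kirchberg
\cite{Kir} reduced the isomorphism problem to the question of
$KK(X)$-equivalence; a complete proof is in \cite{Gabe}. It remains to
decide this question by algebraic means.

Dadarlat and Pasnicu \cite{DP} did so for continuous fields of UCT
Kirchberg algebras over zero dimensional spaces, using total K-theory.
Dadarlat and Meyer \cite{DM} later obtained a universal multicoefficient
theorem for compact spaces of this kind. Over spaces of positive dimension,
the results for fields that need not be locally trivial at any point
exclude torsion or restrict it severely. Dadarlat and Elliott \cite{DE}
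classified the fields over $[0,1]$ whose fibers have one K-group torsion
free and the other zero. Bentmann and Dadarlat \cite{BD} classified the
fields over $[0,1]$ with rational K-theory, and some related classes.
Bentmann \cite{Ben:fields} treated finite dimensional spaces, assuming
rational K-theory and vanishing boundary maps. Finding an effective
invariant with coefficients for the interval is stated as an open problem
in \cite{BD}.

The main goal of this paper is to extend the classification of \cite{DP} to
positive dimension and to determine the range of the invariant. Let $X$ be
a second countable locally compact Hausdorff space of dimension at most
one. To every separable continuous field $A$ of stable UCT Kirchberg
algebras over $X$ we attach a $\ZZ/2$-graded complex $C_A$ of sheaves of
abelian groups on $X$ such that
\[
K_*(A(Y))\cong H^*_c(Y,C_A)\qquad (Y\subseteq X \text{ open or closed}).
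\]
We prove that \emph{two fields are isomorphic if and only if their
complexes are quasi-isomorphic, and that every complex for which these
groups are countable occurs}. There is no assumption on K-theory. If $X$
has finite dimension $d$, the same is true for fields whose fibers have
K-groups on which the primes $p$ with $2p-2\le d$ act invertibly; see
Theorem~\ref{main}. Thus only the prime $2$ has to be inverted in
dimensions two and three, and all fields with rational K-theory over finite
dimensional spaces are covered. The prime $p$ must be inverted when
$d\ge 2p$ (Remark~\ref{lens}). The correspondence depends on one choice,
which is independent of $X$ and $A$. We do not claim that it is a functor.

A second goal is to explain why a new invariant is needed. The direct
analogue of the invariant of \cite{DP,DM} over an interval consists of the
total K-theory of all subintervals, with the Bockstein operations and the
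six-term maps. Invariants of this kind were known to lack a universal
multicoefficient theorem, see \cite[Sec.~5]{BD}. We show in
Theorem~\ref{counter} that this one fails to classify.

The proof passes through a functor $\inv(A)$, the K-theory of $A$ with
coefficients in finite diagrams. Coefficients of this kind were suggested,
for the two-point space, in \cite[Sec.~5]{BD}. The functor $\inv$
classifies the stable separable nuclear $\OOO_\infty$-absorbing algebras
whose ideals satisfy the UCT, for an arbitrary primitive spectrum
(Theorem~\ref{general}); compare the question raised in the introduction of
\cite{Gabe}. This step is rather formal. It combines \cite{DM},
Bentmann's description of $E$-theory over finite spaces by diagrams of
$KU$-modules \cite{Ben:order}, and the representability argument of Brown
and Adams \cite{Nee}. A much more general relation between $E$-theory and
sheaves with values in an $\infty$-category has been established by Bunke
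\cite{Bun}; we do not use it.

The essential new point is that the operations acting on $\inv(A)$ have a
purely algebraic description. It is known that the homotopy category of
$KU$-modules is equivalent to that of periodic complexes \cite{Pat1}, and
stronger comparisons hold at odd primes \cite{Pat2,Bar}. The idea of
comparing higher homotopy categories is taken from this line of work, see
\cite{PP}. For one dimensional spaces we need an equivalence of homotopy
$2$-categories over the integers, including the prime $2$. We prove it for
perfect modules (Theorem~\ref{algebraic}), and this turns out to be enough.

Section~\ref{sec:prelim} collects the results we quote. In
Section~\ref{sec:fields} we relate continuous fields to sheaves of
$KU$-modules. The invariant is introduced in Section~\ref{sec:inv} and its
operations are computed in Section~\ref{sec:alg}. The classification
theorems and the examples are in Section~\ref{sec:class}.

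\section{Preliminaries}\label{sec:prelim}

All C*-algebras are separable and all spaces are second countable. Locally
compact spaces are Hausdorff, and $\dim$ is the covering dimension. We fix
a unital subring $R\subseteq\QQ$; for dimension one, take $R=\ZZ$. We use
$\infty$-categories as in \cite{HTT,HA} and write $[-,-]$ for morphisms in
the homotopy category.

\begin{definition}
A C*-algebra over $X$ is a C*-algebra $A$ with a continuous map
$\mathrm{Prim}(A)\to X$. It is \emph{tight} if this map is a homeomorphism.
A locally closed set $Y\subseteq X$ determines a subquotient $A(Y)$. Let
$\cN_R(X)$ be the class of nuclear C*-algebras over $X$ such that, for all
open $U$, the ideal $A(U)$ satisfies the UCT and $K_*(A(U))$ is an
$R$-module. For locally compact $X$, let $\Kir_R(X)$ be the class of
C*-algebras of continuous fields over $X$ whose fibers are stable UCT
Kirchberg algebras with K-groups that are $R$-modules. We omit $R$ when
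$R=\ZZ$.
\end{definition}

\begin{theorem}\label{KG}
Let $A$, $B$ be tight nuclear $\OOO_\infty$-absorbing C*-algebras over $X$.

$(a)$ The natural map $KK(X;A,B)\to E(X;A,B)$ is bijective
\cite{Gabe:lift}; for locally compact $X$ see also \cite[Thm.~5.4]{DM}.

$(b)$ Every element of $KK(X;A,B)$ is induced by a $*$-homomorphism over
$X$ which takes full elements of $A(U)$ to full elements of $B(U)$ for all
open $U$ \cite[Thm.~E]{Gabe}. For locally compact $X$, such a map is
injective on each fiber.

$(c)$ If $A$ and $B$ are stable, every invertible element of $KK(X;A,B)$ is
induced by an isomorphism over $X$. The same holds if $A$ and $B$ are
unital and the element takes $[1_A]$ to $[1_B]$ \cite{Kir},
\cite[Thm.~G]{Gabe}.
\end{theorem}

\begin{remark}\label{fields}
Let $X$ be locally compact and finite dimensional. The C*-algebra of a
continuous field of UCT Kirchberg algebras over $X$ is tight and nuclear,
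and it belongs to $\cN(X)$ by \cite[Thm.~1.4]{Dad}. By \cite{HRW} it
absorbs $\OOO_\infty$, and it is stable if its fibers are stable.

If $X$ is compact, every nuclear continuous field $B$ over $X$ admits a
$C(X)$-linear embedding into a unital continuous field $B^\sharp$ of
Kirchberg algebras which is a $KK(X)$-equivalence, and a $KK$-equivalence
on each fiber \cite[Thm.~2.5]{Dad}.
\end{remark}

We order a finite $T_0$-space $P$ by $x\le y$ if $x\in\overline{\{y\}}$.
The smallest open neighborhood of $x$ is $U_x=\{y:y\ge x\}$. The
\emph{height} of $P$ is the dimension of its nerve.

\begin{definition}
A \emph{tower} for $X$ is a sequence of continuous surjections
$\pi_n:X\to P_n$ onto finite $T_0$-spaces, with continuous maps
$f_n:P_{n+1}\to P_n$ satisfying $f_n\pi_{n+1}=\pi_n$, such that
\[
\cU=\{\pi_n^{-1}(V): n\ge1,\ V\subseteq P_n \text{ open}\}
\]
is a base for $X$. Note that $\cU$ is a countable lattice.
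\end{definition}

Every space has a tower: take the $T_0$-quotients for the topologies
generated by the initial segments of a countable base.

\begin{theorem}[{\cite[Thms.~3.2 and 4.6]{DM}}]\label{DMthm}
Let $A,B\in\cN(X)$.

$(a)$ For every tower, $E(X;A,B)\to\varprojlim E(P_n;A,B)$ is surjective.

$(b)$ An element of $E(X;A,B)$ is invertible if it induces isomorphisms
$K_*(A(U))\to K_*(B(U))$ for all open $U$.
\end{theorem}

Let $X$ be locally compact with $\dim X\le d$. Its one-point
compactification $X^+$ also has dimension at most $d$. Call an embedding
$e:X^+\to\RR^m$ \emph{admissible} if each point of its image has at most
$d$ rational coordinates. The hyperplanes $t_i\in2^{-n}\ZZ$ cut $\RR^m$
into relatively open cells. Let $P_n$ be the set of cells meeting $e(X)$,
ordered by the face relation, and let $\pi_n(t)$ be the cell containing
$e(t)$. These cells have codimension at most $d$, and the diameters of
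their stars tend to zero. We thus obtain a tower in which every $P_n$ has
height at most $d$. Such towers will be called \emph{standard}.

\begin{lemma}\label{standard}
Admissible embeddings exist. If $e$ and $e'$ are admissible, there is an
admissible $g$ such that $(e,g)$ and $(e',g)$ are admissible.
\end{lemma}

\begin{proof}
This is the argument of Menger and N\"obeling; the facts used are in
\cite[Chs.~IV--VI]{HW}. Let $Y\subseteq X^+$ be defined by prescribing
rational values for $j$ coordinates of $e$, or of $e'$, where $0\le j\le d$.
At most $d-j$ of the remaining coordinates are rational at a point of $Y$,
so $\dim Y\le d-j$. Let $H\subseteq\RR^{2d+1}$ be defined by prescribing
rational values for $d-j+1$ coordinates. The maps $g:X^+\to\RR^{2d+1}$ with
$g(Y)\cap H=\emptyset$ form an open dense set, and the embeddings form a
dense $G_\delta$. There are countably many pairs $(Y,H)$, so Baire's
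theorem gives $g$. Using only $j=0$ and $Y=X^+$ proves existence.
\end{proof}

\section{Continuous fields and sheaves of $KU$-modules}\label{sec:fields}

Fix a tower for $X$. Let $L$ be either the localization $KU_R$ of the
complex K-theory spectrum, or the graded ring $\Ru$, with $u$ of degree
$2$, regarded as a ring spectrum. We write $\Mod_L$ and $\Perf_L$ for the
$\infty$-categories of $L$-modules and of perfect $L$-modules.

\begin{definition}\label{T}
Let $\cT(L)$ be the $\infty$-category of functors $F:\cU\to\Mod_L$ such that
$F(\emptyset)=0$ and $F(U\cup V)$ is the pushout of
$F(U)\leftarrow F(U\cap V)\to F(V)$. We call $F$ \emph{countable} if all
the groups $\pi_*F(U)$ are countable. We call it \emph{continuous} if
$F(U)=\varinjlim F(U_i)$ whenever $U\in\cU$ is the union of an increasing
sequence $(U_i)$ in $\cU$.
\end{definition}

Note that $\cT(KU_R)$ is a full subcategory of $\cT(KU)$. For $U\in\cU$ and
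$Z=X\setminus U$, let $F(Z)$ be the cofiber of $F(U)\to F(X)$. Put
\[
F_n(x)=F\bigl(\pi_n^{-1}(\overline{\{x\}})\bigr),\qquad
F_n\in\Fun(P_n^\op,\Mod_L).
\]
The conditions of Definition~\ref{T} say that $Z\mapsto F(\pi_n^{-1}Z)$ is
a sheaf for the topology on $P_n$ whose open sets are the closed sets of
$P_n$. A sheaf on a finite space is the same as the diagram of its values
on the minimal neighborhoods. Hence
$F(\pi_n^{-1}Z)=\varprojlim_{x\in Z}F_n(x)$ and
\begin{equation}\label{limit}
\cT(L)\simeq\varprojlim_n\Fun(P_n^\op,\Mod_L),
\end{equation}
where the limit is taken along the right adjoints of the functors $f_n^*$.

Let $\bK$ be the K-theory spectrum functor from C*-algebras to $\Mod_{KU}$,
see \cite{Ben:order}. It takes extensions to fiber sequences and preserves
inductive limits. Therefore $A\in\cN_R(X)$ defines a countable continuous
object of $\cT(KU_R)$ by $F_A(U)=\bK(A(U))$.

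\begin{lemma}\label{finite}
Let $X=P$ be a finite $T_0$-space, with the constant tower.

$(a)$ The functor $A\mapsto F_A$ descends to a triangulated functor on
$E(P)$, and $E(P;A,B)\cong[F_A,F_B]$ for $A,B\in\cN(P)$.

$(b)$ Every countable $F\in\cT(KU)$ is equivalent to $F_A$ for some
$A\in\cN(P)$.
\end{lemma}

\begin{proof}
An object $F$ is also equivalent to the datum of the diagram
$x\mapsto F(U_x)$. In these terms Bentmann \cite[Sec.~4]{Ben:order} shows
that the functor descends, and that it is fully faithful on the localizing
subcategory generated by the one dimensional algebras over $P$. An algebra
$A\in\cN(P)$ lies in this subcategory, since it is an iterated extension of
the UCT algebras $A(\{x\})$. This proves (a).

Let $\mathcal B(P)\subseteq KK(P)$ be the localizing subcategory generated
by the one dimensional algebras. Each of its objects is $KK(P)$-equivalent
to an algebra in $\cN(P)$ \cite[Prop.~4.12 and Sec.~5]{MN}, and $KK(P)$
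agrees with $E(P)$ on nuclear algebras \cite[Thm.~5.5]{DM}. By (a) our
functor is fully faithful on $\mathcal B(P)$. Its essential image is thus
closed under shifts, cofibers and countable sums, and it contains the
objects corepresenting $F\mapsto F(U_x)$. A countable $F$ is built from
these by attaching countably many cells.
\end{proof}

\begin{lemma}\label{verdier}
If $X$ is locally compact, then $\cF\mapsto\Gamma_c(-,\cF)|_\cU$ is an
equivalence from the sheaves of $L$-modules on $X$ onto the continuous
objects of $\cT(L)$.
\end{lemma}

\begin{proof}
By Verdier duality \cite[Thm.~5.5.5.1]{HA}, $\Gamma_c$ identifies sheaves
with cosheaves. These are the functors on all open sets which vanish on
$\emptyset$, satisfy the pushout condition and preserve directed unions.
For continuous $F$ and open $V$, put $\widetilde F(V)=\varinjlim F(U)$,
where $U\in\cU$ and $U\subseteq V$. If $\mathcal D\subseteq\cU$ is any
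directed family with union $V$, then
\[
\varinjlim_{W\in\mathcal D}F(W)
=\varinjlim_{W\in\mathcal D}\ \varinjlim_{U\subseteq V}F(U\cap W)
=\varinjlim_{U\subseteq V}F(U)=\widetilde F(V).
\]
Hence $\widetilde F$ preserves directed unions. Apply the same formula to
the families of all $U\cup U'$ and all $U\cap U'$ with $U\subseteq V$ and
$U'\subseteq V'$. This gives the pushout condition for $V$ and $V'$. So
$\widetilde F$ is a cosheaf, and $F\mapsto\widetilde F$ is inverse to
restriction.
\end{proof}

A sheaf is called \emph{countable} if $\pi_*\Gamma_c(U,\cF)$ is countable
for all $U\in\cU$. The same then holds for all open and all closed sets.
Let $\cF_A$ be the sheaf corresponding to $F_A$. Then
$\Gamma_c(Y,\cF_A)=\bK(A(Y))$ for locally closed $Y$; in particular the
stalks of $\cF_A$ are the K-theory spectra of the fibers of $A$.

\begin{remark}\label{stalks}
If moreover $\dim X<\infty$, equivalences of sheaves are detected on stalks
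\cite[Cor.~7.2.1.12 and Thm.~7.2.3.6]{HTT}. Applying this to multiplication
by a prime, we see that $\Kir_R(X)\subseteq\cN_R(X)$. For such $X$, the
homotopy category of sheaves of $\Ru$-modules is the ordinary derived
category of $\ZZ/2$-graded complexes of sheaves of $R$-modules, and
$\pi_*\Gamma_c$ is the $\ZZ/2$-graded hypercohomology $H_c^*$.
\end{remark}

\begin{proposition}\label{approx}
Let $X$ be compact and finite dimensional. Every countable sheaf $\cF$ of
$KU_R$-modules is the colimit of a sequence of sheaves $\cF_{A_n}$ with
$A_n\in\Kir_R(X)$.
\end{proposition}

\begin{proof}
For $x\in P_n$ put $W_x=\pi_n^{-1}(U_x)$ and
$G_n(x)=\Gamma(\overline{W_x},\cF)$. Then $G_n$ is a covariant diagram on
$P_n$, that is, a sheaf on $P_n$. A map from $\pi_n^*G_n$ to a sheaf $\cG$
is the same as a natural map $G_n(x)\to\Gamma(W_x,\cG)$. Restriction of
sections thus gives compatible maps
$\pi_n^*G_n\to\pi_{n+1}^*G_{n+1}\to\cF$. The sets
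$\overline{W_{\pi_n(t)}}$ form a neighborhood base at $t$. Hence
$\varinjlim\pi_n^*G_n\to\cF$ is an equivalence on stalks, and so it is an
equivalence.

Fix $n$ and apply Lemma~\ref{finite}(b) to $P_n$ with the opposite order.
We obtain a nuclear C*-algebra $D$ with UCT ideals $D_x$, increasing in
$x$, and an equivalence of diagrams $\bK(D_x)\simeq G_n(x)$. The ideal
\[
B=\sum_{x\in P_n}C_0(W_x)\ot D_x\subseteq C(X)\ot D
\]
is a nuclear continuous field with fiber $D_{\pi_n(t)}$ at $t$. For compact
$Z\subseteq W_x$, the algebra $B(Z)$ contains $D_x$ as constant functions.
This gives natural maps
\[
\bK(D_x)\longrightarrow\varprojlim_{Z\subseteq W_x}\bK(B(Z))
=\Gamma(W_x,\cF_B).
\]
The resulting map $\pi_n^*G_n\to\cF_B$ is an equivalence on stalks. By
Remark~\ref{fields} we may take $A_n=B^\sharp\ot\mathcal K$.
\end{proof}

\section{The invariant and its basic properties}\label{sec:inv}

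Put $\cT^c(L)=\varinjlim_n\Fun(P_n^\op,\Perf_L)$, the colimit being taken
along the functors $f_n^*$. Since $P_n$ is a finite poset,
$\Fun(P_n^\op,\Mod_L)$ is compactly generated and its compact objects are
the diagrams of perfect modules. It is therefore the category of exact
contravariant functors from $\Fun(P_n^\op,\Perf_L)$ to spectra. Now
\eqref{limit} shows that
\[
\cT(L)\simeq\mathrm{Ind}(\cT^c(L)),
\]
and that $[c,F]=[c,F_n]$ if $c$ is a diagram on $P_n$.

\begin{definition}
Let $\Lambda(L)$ be the homotopy category of $\cT^c(L)$. A
$\Lambda(L)$-module is an additive contravariant functor from $\Lambda(L)$
to abelian groups. For $F\in\cT(L)$, let $\inv(F)$ be the module
$c\mapsto[c,F]$. For $A\in\cN_R(X)$, let $\inv(A)$ be the
$\Lambda(KU_R)$-module $\inv(F_A)$.
\end{definition}

The category $\Lambda(L)$ has countably many isomorphism classes and
countable morphism groups. An object $F$ is countable if and only if all
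the groups $[c,F]$ are countable. The functor $\inv$ preserves filtered
colimits.

\begin{remark}\label{coeff}
Let $M\in\Perf_L$ and let $Y\subseteq P_n$ be locally closed. Let $M_Y$ be
the diagram which is constant with value $M$ on $Y$ and zero elsewhere. If
$Z$ is closed, $M_Z$ is the left Kan extension of the constant diagram on
$Z$. Also $M_{Z\setminus Z'}$ is the cofiber of $M_{Z'}\to M_Z$ for closed
$Z'\subseteq Z$. It follows that
\[
[M_Y,F]=[M,F(\pi_n^{-1}Y)]\qquad(Y\text{ open or closed}).
\]
The inclusion and restriction maps of $F$ are induced by the evident maps
between the diagrams $M_Y$. Taking $R=\ZZ$ and for $M$ a shift of $KU$ or
$KU/m$, we see that $\inv(A)$ contains the total K-theory of the ideals
$A(U)$, $U\in\cU$. If $X$ is compact and zero dimensional and the $P_n$ are
discrete, every object of $\Lambda(KU)$ is a finite sum of such diagrams.
Then $\inv(A)$ is the total K-theory of the clopen subsets, as used in
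\cite{DP,DM}.
\end{remark}

The next lemma is the countable case of Brown--Adams representability, see
\cite{Nee}.

\begin{lemma}\label{brown}
Let $F,G\in\cT(L)$, with $F$ countable. Every morphism $\inv(F)\to\inv(G)$
is induced by a map $F\to G$, which is an equivalence if the morphism is an
isomorphism. The modules $\inv(F)$ with $F$ countable are exactly the
colimits of sequences of representable modules.
\end{lemma}

\begin{proof}
The functor $\inv$ detects equivalences because $\cT^c(L)$ generates. The
module $\inv(F)$ is a filtered colimit of representable modules, so the
category of pairs $(c,\xi)$ with $\xi\in[c,F]$ is filtered. It is
essentially countable, so it has a cofinal sequence $(c_i,\xi_i)$. Lift
$c_1\to c_2\to\cdots$ to $\cT^c(L)$ and let $F'$ be its colimit in
$\cT(L)$. By the Milnor sequence, the map
\[
[F',G]\longrightarrow\varprojlim[c_i,G]=\Hom(\inv(F'),\inv(G))
\]
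is onto for all $G$. Taking $G=F$, we lift the isomorphism
$\inv(F')\cong\inv(F)$ to an equivalence $F'\simeq F$. This proves the
first assertion and one half of the second. Conversely, any sequence in
$\Lambda(L)$ lifts to $\cT^c(L)$, and the colimit of the lift is countable.
\end{proof}

Let $A,B\in\cN_R(X)$. By Lemma~\ref{finite}(a), an element of $E(X;A,B)$
gives maps $(F_A)_n\to(F_B)_n$ for all $n$, and hence a morphism
$\inv(A)\to\inv(B)$. The identifications of that lemma are compatible with
passing from $P_{n+1}$ to $P_n$. Indeed, this is clear for
$*$-homomorphisms, and every $E$-theory class is a product of classes of
$*$-homomorphisms and their inverses \cite[Lemma~2.26]{DM}.

\begin{proposition}\label{exist}
If $A,B\in\cN_R(X)$, every morphism $\inv(A)\to\inv(B)$ is induced by an
element of $E(X;A,B)$.
\end{proposition}

\begin{proof}
Lift the morphism to a map $F_A\to F_B$ by Lemma~\ref{brown}. By
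Lemma~\ref{finite}(a), its components $(F_A)_n\to(F_B)_n$ form an element
of $\varprojlim E(P_n;A,B)$. Lift this element by
Theorem~\ref{DMthm}(a). The induced map on $\inv$ depends only on the
components, so it is the given one.
\end{proof}

\section{An algebraic description of the operations}\label{sec:alg}

In this section we assume that
\begin{equation}\label{primes}
1/p\in R\quad\text{for every prime $p$ with } 2p-2\le d.
\end{equation}
This condition is empty for $d\le1$. For an $\infty$-category $\mathcal C$,
let $h_{d+1}\mathcal C$ be obtained by killing the homotopy groups of the
mapping spaces in degrees above $d$.

\begin{theorem}\label{algebraic}
There is an equivalence $h_{d+1}\Perf_{KU_R}\simeq h_{d+1}\Perf_{\Ru}$
which takes $\Sigma^iKU_R$ to $\Sigma^i\Ru$ for $i=0,1$.
\end{theorem}

If $d$ is even, \eqref{primes} is unchanged on replacing $d$ by $d+1$. So
in proving the theorem we assume that $d$ is odd.

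Let $\Cyc$ be the full category of $R$-modules whose objects are $R$ and
the modules $\ZZ/p^j$, where $j\ge1$ and the prime $p$ is not invertible in
$R$. We regard $\Ext=\Ext^1_R(-,-)$ as a bimodule over $\Cyc$. Hochschild
homology and cohomology are taken over $R$ and in the derived sense, that
is, with derived tensor products in the bar complex.

\begin{lemma}\label{HH}
$\HH^n(\Cyc,\Ext)=0$ for all odd $n$.
\end{lemma}

\begin{proof}
The Hochschild cochain complex is assembled from the terms
\[
\mathrm{RHom}_R\bigl(\Hom(M_0,M_1)\ot^{\mathbb L}\cdots\ot^{\mathbb L}
\Hom(M_{s-1},M_s),\ \Ext(M_0,M_s)\bigr).
\]
Suppose that some $M_i$ equals $R$. Then the tensor product vanishes unless
$M_0=R$, and in that case $\Ext(M_0,M_s)=0$. So we may replace $\Cyc$ by its
subcategory $\Cyc_f$ of finite modules.

Write $(-)^\vee$ for the exact functor $\Hom_R(-,\QQ/R)$. For finite $M$
and $N$ there are natural isomorphisms
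$\Ext(M,N)\cong M^\vee\ot N\cong\Hom(N,M)^\vee$. Thus the cochain complex
is the dual of the cyclic bar complex, and
\[
\HH^n(\Cyc,\Ext)\cong\HH_n(\Cyc_f)^\vee.
\]
There are no nonzero maps between modules belonging to different primes,
and Hochschild homology commutes with increasing unions. It therefore
suffices to show, for fixed $p$, that the rings
$\Gamma_m=\mathrm{End}(\ZZ/p\oplus\cdots\oplus\ZZ/p^m)$ have Hochschild
homology only in even degrees.

For $\Gamma_1=\FF_p$ this holds because $\FF_p\ot^{\mathbb L}_R\FF_p$ is an
exterior algebra on a generator of degree one, so that $\HH_*(\FF_p)$ is a
divided power algebra on a generator of degree two.

For $\Gamma=\Gamma_m$ with $m>1$ we use the familiar heredity ideal of this
Auslander algebra. Let $e$ be the projection onto $\ZZ/p$ and let
$I=\Gamma e\Gamma$. The maps $\ZZ/p^i\to\ZZ/p^j$ which factor through
$\ZZ/p$ form a group of order $p$, and they are exactly the maps vanishing
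on $p\ZZ/p^i$. Hence multiplication $\Gamma e\ot_{\FF_p}e\Gamma\to I$ is
bijective. Counting orders, we also see that $M\mapsto pM$ induces an
isomorphism $\Gamma/I\cong\Gamma_{m-1}$. The ideal $I$ is idempotent and
projective as a left module, so
$\Gamma/I\ot^{\mathbb L}_\Gamma\Gamma/I\simeq\Gamma/I$. Moreover
$e\Gamma\ot^{\mathbb L}_\Gamma\Gamma e\simeq\FF_p$. The cyclic invariance
of Hochschild homology now gives
\[
\HH_*(\Gamma,I)\cong\HH_*(\FF_p),\qquad
\HH_*(\Gamma,\Gamma/I)\cong\HH_*(\Gamma_{m-1}).
\]
The long exact sequence of $0\to I\to\Gamma\to\Gamma/I\to0$ and induction
on $m$ finish the proof.
\end{proof}

\begin{lemma}\label{base}
There is a connective commutative ring spectrum $k$, with a map of
commutative ring spectra $k\to KU_R$, such that $\pi_0k=R$, $\pi_ik=0$ for
$0<i\le d$, and $\pi_{d+1}k\cong R$.
\end{lemma}

\begin{proof}
For $d=1$ take connective K-theory $ku_R$. Let $d\ge3$ and let $\mathbb S_R$
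be the localized sphere spectrum. A prime $p$ not invertible in $R$ is odd
and satisfies $2p-3\ge d$. The first $p$-torsion in the stable stems is a
group $\ZZ/p$ in degree $2p-3$, and the next is in degree $4p-5$. Since $d$
is odd, $\pi_i\mathbb S_R=0$ for $0<i<d$ and for $i=d+1$, while
$\pi_d\mathbb S_R$ is finite cyclic, possibly zero.

Let $k$ be obtained from $\mathbb S_R$ by attaching one $(d+1)$-cell, in
commutative ring spectra, along a generator of $\pi_d\mathbb S_R$. The
higher symmetric powers of this cell are $(2d+2)$-connective. So in degrees
at most $2d$, the homotopy groups of $k$ are those of the mapping cone of
the generator. This gives the stated groups. The map to $KU_R$ exists
because $\pi_dKU_R=0$.
\end{proof}

Both choices of $L$ are now $k$-algebras, the second through
$k\to\pi_0k=R$. For $M\in\Cyc$ let $k_M$ be $k$ if $M=R$, and the cofiber of
$p^j:k\to k$ if $M=\ZZ/p^j$. Let $W(M,N)$ be the $k$-module of maps from
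$k_M$ to $k_N$.

\begin{lemma}\label{W}
Let $W=W(M,N)$.

$(a)$ The only homotopy groups of $W$ in degrees at most $d$ are
\[
\pi_{-1}W=\Ext(M,N),\qquad\pi_0W=\Hom(M,N),\qquad\pi_dW\cong\Ext(M,N).
\]
These identifications respect composition with elements of degree zero.

$(b)$ The map $W\to W\ot_kL$ is bijective on $\pi_0$ and $\pi_{-1}$.
\end{lemma}

\begin{proof}
The module $W$ is $(-1)$-connective, and $W\ot_kR=\mathrm{RHom}_R(M,N)$ has
homotopy only in degrees $0$ and $-1$. The fiber of $W\to W\ot_kR$ is
$W\ot_k\tau_{\ge d+1}k$. It is $d$-connective, and its $d$-th homotopy
group is $\pi_{-1}W\ot_R\pi_{d+1}k$. This gives the groups in (a). The last
isomorphism is multiplication by a generator of $\pi_{d+1}k$, which
commutes with composition.

Let $\ell=\tau_{\ge0}L$. The fiber of $W\ot_k\ell\to W\ot_kR$ is
$1$-connective. The cofiber of $W\ot_k\ell\to W\ot_kL$ has an exhaustive
filtration with quotients $\Sigma^{-2j}W\ot_kR$, $j\ge1$, so its homotopy
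lies in degrees at most $-2$. Hence both maps are bijective on $\pi_0$ and
$\pi_{-1}$. So is $W\to W\ot_kR$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
Since $\tau_{\le d}k=R$, the $k$-modules with homotopy in degrees
$0,\dots,d$ are the same as the complexes of $R$-modules with homology in
these degrees. Thus $t=\tau_{\le d}\tau_{\ge0}$ is a lax symmetric monoidal
functor from $\Mod_k$ to the derived $\infty$-category of $R$, and it
preserves direct sums. Applied to the mapping objects of a $k$-linear
category $\mathcal A$, it produces a dg category $t\mathcal A$ over $R$
whose underlying $\infty$-category is $h_{d+1}\mathcal A$. Here we use
enriched $\infty$-categories \cite{GH} and their rectification \cite{Hau};
pullbacks are homotopy pullbacks with a fixed set of objects.

Let $\mathcal E$ be the full $k$-linear subcategory of $\Mod_k$ with
objects $(M,i)=\Sigma^ik_M$, where $M\in\Cyc$ and $i\in\{0,1\}$. Then
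$\mathcal E\ot_kL$ is the full subcategory of $\Perf_L$ on the modules
$\Sigma^ik_M\ot_kL$. Since $\pi_*L$ is a graded principal ideal domain,
$L$-modules are determined by their homotopy groups, and every perfect
$L$-module is a finite direct sum of these modules. Hence $t\Perf_L$ is
the additive hull of $t(\mathcal E\ot_kL)$. It suffices to construct a
single dg category $\mathcal B$ which, for both choices of $L$, admits a
quasi-equivalence to $t(\mathcal E\ot_kL)$ that is the identity on objects.

Let $k[v]=\bigoplus_{n\ge0}\Sigma^{2n}k$ be the free associative
$k$-algebra on a generator of degree two, and let
$\cG=\mathcal E\ot_kk[v]$. Sending $v$ to the periodicity element $u$
defines a functor $\cG\to\mathcal E\ot_kL$. We have
\[
\cG\bigl((M,i),(N,j)\bigr)=\bigoplus_{n\ge0}\Sigma^{j-i+2n}W(M,N).
\]
Give the object $(M,i)$ weight $i$ and the generator $v$ weight $2$. Then
$\cG$ is enriched in graded $k$-modules, and the summand $\Sigma^wW(M,N)$
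has weight $w$. Let $\cG_+$ be the subcategory consisting of the summands
of weight $w\ge0$. As its weights are nonnegative, it projects onto its
part $\cG_0$ of weight zero.

The category $\cG_0$ consists of two orthogonal copies of the category with
mapping objects $W(M,N)$, one for each $i$. By Lemma~\ref{W}(a), each copy
in $t\cG_0$ has homology $\Cyc$ in degree $0$, the bimodule $\Ext$ in
degree $d$, and nothing else. Such a dg category is a square-zero extension
of $\Cyc$. It is classified by a $k$-invariant in $\HH^{d+2}(\Cyc,\Ext)$,
and it splits if this class vanishes \cite{DS,Tab}. Since $d$ is odd,
Lemma~\ref{HH} provides a section $\sigma:H_0(t\cG_0)\to t\cG_0$. Define
\[
\mathcal B=t\cG_+\times_{t\cG_0}H_0(t\cG_0),
\]
the pullback along $\sigma$. This category does not depend on $L$.

Fix two objects $(M,i)$ and $(N,j)$ and put $W=W(M,N)$. The mapping complex
of $\mathcal B$ is that of $t\cG_+$, with the summand $tW$ of weight zero,
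if it is present, replaced by $\pi_0W$. A summand $t\Sigma^wW$ with $w\ge1$
involves only the groups $\pi_sW$ with $s<d$. So for every $w\ge0$ with
$w\equiv j-i \pmod 2$, weight $w$ contributes only $\pi_0W$ in degree $w$
and $\pi_{-1}W$ in degree $w-1$, as far as these degrees lie in $[0,d]$.
Let $0\le m\le d$. Exactly one $w\in\{m,m+1\}$ has the form $j-i+2n$, and
then $n\ge0$. Therefore
\[
H_m\,\mathcal B\bigl((M,i),(N,j)\bigr)=\pi_{m-w}W,\qquad m-w\in\{0,-1\}.
\]
On this group the composite $\mathcal B\to t\cG\to t(\mathcal E\ot_kL)$ is
the map
\[
\pi_{m-w}W\longrightarrow\pi_{m-w}(W\ot_kL)
\xrightarrow{\ u^n\ }\pi_m(\Sigma^{j-i}W\ot_kL).
\]
It is bijective by Lemma~\ref{W}(b). So the composite is a
quasi-equivalence.
\end{proof}

From now on we fix an equivalence as in Theorem~\ref{algebraic}.

\begin{corollary}\label{Lambda}
Assume \eqref{primes}, and that every $P_n$ has height at most $d$. There
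is an equivalence $\Phi:\Lambda(KU_R)\to\Lambda(\Ru)$ which matches the
diagrams $(\Sigma^iL)_Y$, $i=0,1$, and the evident maps between them. It
commutes with pullback along maps between such towers.
\end{corollary}

\begin{proof}
For any $\infty$-category $\mathcal C$, the functor
$\mathcal C\to h_{d+1}\mathcal C$ is essentially surjective and is
$(d+1)$-connected on mapping spaces. After replacing it by a categorical
fibration, it therefore has the right lifting property for
$\partial\Delta^m\subseteq\Delta^m$ with $m\le d+2$. If $P$ has height at
most $d$, the product of its nerve with $\Delta^2$ has dimension at most
$d+2$. Hence
\[
\Fun(P^\op,\mathcal C)\longrightarrow\Fun(P^\op,h_{d+1}\mathcal C)
\]
has the lifting property for $m\le2$, and so it is an equivalence on
homotopy categories. Together with Theorem~\ref{algebraic}, this gives a
zigzag of equivalences between the homotopy categories of
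$\Fun(P^\op,\Perf_L)$ for the two choices of $L$. The zigzag is natural in
$P$, and $\Phi$ is obtained by passing to the colimit.

The diagrams $M_Y$ and the maps between them come from diagrams of finite
pointed sets through the functor $I\mapsto\bigoplus_{I\setminus\{*\}}M$.
Truncation and equivalences preserve finite sums, so they respect this
construction.
\end{proof}

The category $\Lambda(\Ru)$ involves no homotopy theory. It is the colimit
over $n$ of the derived categories of $\ZZ/2$-graded complexes of modules
over the incidence algebra of $P_n$, with finitely generated homology.

\section{Classification results}\label{sec:class}

\begin{theorem}\label{general}
Let $X$ be any space with a tower, and let $A,B\in\cN_R(X)$ be tight,
stable and $\OOO_\infty$-absorbing. Every isomorphism $\inv(A)\to\inv(B)$
is induced by an isomorphism $A\to B$ over $X$. The same holds for unital
instead of stable algebras, provided that $[1_A]$ is sent to $[1_B]$.
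\end{theorem}

\begin{proof}
Lift the isomorphism to $\alpha\in E(X;A,B)$ by Proposition~\ref{exist}. By
Remark~\ref{coeff}, $\alpha$ is bijective on $K_*(A(U))$ for $U\in\cU$. By
continuity of K-theory the same holds for all open $U$. So $\alpha$ is
invertible by Theorem~\ref{DMthm}(b), and Theorem~\ref{KG}(a),(c) applies.
\end{proof}

\begin{proposition}\label{range}
Let $X$ be locally compact and finite dimensional. Then $A\mapsto\cF_A$ is
a bijection from the $C_0(X)$-linear isomorphism classes in $\Kir_R(X)$
onto the equivalence classes of countable sheaves of $KU_R$-modules on $X$.
\end{proposition}

\begin{proof}
Injectivity follows from Theorem~\ref{general} and Remarks~\ref{fields} and
\ref{stalks}. Let $\cF$ be a countable sheaf, and suppose first that $X$ is
compact. Write $\cF=\varinjlim\cF_{A_n}$ as in Proposition~\ref{approx}. By
Proposition~\ref{exist} and Theorem~\ref{KG}(a),(b), the maps
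$\inv(A_n)\to\inv(A_{n+1})$ are induced by $C(X)$-linear $*$-homomorphisms
which are injective on each fiber. Let $A$ be their inductive limit. The
connecting maps preserve the functions $t\mapsto\|a(t)\|$, so $A$ is a
continuous field. Its fibers are the limits of the fibers of the $A_n$, so
$A\in\Kir_R(X)$. Finally
\[
\inv(A)\cong\varinjlim\inv(A_n)\cong\inv(\cF),
\]
and $\cF_A\simeq\cF$ by Lemmas~\ref{brown} and \ref{verdier}.

If $X$ is not compact, realize the extension of $\cF$ by zero to $X^+$ by a
field $A$, and take the ideal $A(X)$.
\end{proof}

We call a $\ZZ/2$-graded complex $C$ of sheaves \emph{countable} if
$H_c^*(U,C)$ is countable for all open $U$. The following is our main
result.

\begin{theorem}\label{main}
Let $X$ be a locally compact space with $\dim X\le d$, and suppose that
$1/p\in R$ for all primes $p$ with $2p-2\le d$. There is a bijection
$A\mapsto C_A$ from the $C_0(X)$-linear isomorphism classes in $\Kir_R(X)$
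onto the quasi-isomorphism classes of countable $\ZZ/2$-graded complexes of
sheaves of $R$-modules on $X$. It has the following properties.

$(a)$ There are isomorphisms $K_*(A(Y))\cong H^*_c(Y,C_A)$, for $Y$ open or
closed, which are natural for inclusions of open sets and for restrictions
between closed sets.

$(b)$ Every isomorphism $C_A\to C_B$ in the derived category induces the
same maps on these groups as some $C_0(X)$-linear isomorphism $A\to B$.

$(c)$ The bijection is compatible with homeomorphisms between base spaces.

$(d)$ Let $X$ be compact. Then $A\mapsto(C_{A\ot\mathcal K},[1_A])$ is a
bijection from the isomorphism classes of unital continuous fields $A$ with
$A\ot\mathcal K\in\Kir_R(X)$ onto the isomorphism classes of pairs
$(C,\xi)$, where $C$ is a countable complex and $\xi\in H^0(X,C)$.
\end{theorem}

\begin{proof}
Choose a standard tower and let $\Phi$ be as in Corollary~\ref{Lambda}. By
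Lemma~\ref{brown}, the equivalence classes of countable objects of $\cT(L)$
correspond to the isomorphism classes of sequential colimits of
representable $\Lambda(L)$-modules. An equivalence of categories preserves
this class of modules. Hence the condition
\begin{equation}\label{match}
\inv(F)\cong\inv(F')\circ\Phi
\end{equation}
defines a bijection between the classes of countable objects
$F\in\cT(KU_R)$ and $F'\in\cT(\Ru)$.

Evaluate \eqref{match} on the diagrams $(\Sigma^iL)_Y$. By
Remark~\ref{coeff} we get natural isomorphisms $\pi_*F(U)\cong\pi_*F'(U)$
and $\pi_*F(X\setminus U)\cong\pi_*F'(X\setminus U)$ for $U\in\cU$.
Continuity can be tested on homotopy groups, so $F$ is continuous if and
only if $F'$ is. Lemma~\ref{verdier}, Remark~\ref{stalks} and
Proposition~\ref{range} now give the bijection $A\mapsto C_A$. For each $A$
we fix an isomorphism \eqref{match}.

(a) Let $V$ be open. The groups attached to $V$ and to $X\setminus V$ are
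the colimits of those attached to $U$ and to $X\setminus U$, where
$U\in\cU$ and $U\subseteq V$. So the isomorphisms above extend to all open
and all closed sets.

(b) By \eqref{match}, the given isomorphism induces an isomorphism
$\inv(A)\to\inv(B)$. Apply Theorem~\ref{general}.

(c) A homeomorphism carries standard towers to standard towers. So it
suffices to show that the bijection does not depend on the admissible
embedding. By Lemma~\ref{standard} we need only compare the tower $(P_n)$
of an admissible embedding $e$ with the tower $(P_n')$ of an admissible
embedding $(e,g)$. The coordinate projection gives compatible maps
$q_n:P_n'\to P_n$. The invariant of a sheaf with respect to $(P_n)$ is its
invariant with respect to $(P_n')$, composed with the pullback functor
$q^*$. Since $\Phi$ commutes with $q^*$, condition \eqref{match} for
$(P_n')$ implies it for $(P_n)$.

(d) By Lemma~\ref{brown}, isomorphism of pairs can be tested on the modules
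$\inv$ with their distinguished elements. So injectivity follows from the
unital case of Theorem~\ref{general}. For surjectivity, let $B\in\Kir_R(X)$
and $\xi\in K_0(B)$. The construction in Propositions~\ref{approx} and
\ref{range} shows that $B$ has a full projection, and this projection is
properly infinite because $B$ absorbs $\OOO_\infty$. By \cite{Cun}, $\xi$
is then the class of a full projection $e\in B$. The inclusion
$eBe\subseteq B$ induces an equivalence of sheaves which takes the class of
the unit to $\xi$.
\end{proof}

For zero dimensional spectra, the next statement is the classification
theorem of \cite{DP} in different terms.

\begin{corollary}
Let $A$ and $B$ be nuclear C*-algebras whose primitive spectra $X$ and $Y$
are Hausdorff and of dimension at most one, and whose simple quotients
satisfy the UCT. Put $A'=A\ot\OOO_\infty\ot\mathcal K$ and
$B'=B\ot\OOO_\infty\ot\mathcal K$. Then $A'\cong B'$ if and only if there
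is a homeomorphism $h:X\to Y$ such that the complexes of sheaves of abelian
groups $h_*C_{A'}$ and $C_{B'}$ are quasi-isomorphic.
\end{corollary}

\begin{proof}
A C*-algebra with Hausdorff spectrum is a continuous field of its simple
quotients, so $A'\in\Kir(X)$ and $B'\in\Kir(Y)$. An isomorphism $A'\to B'$
induces a homeomorphism of the spectra, and it is an isomorphism of fields
over this homeomorphism. Apply Theorem~\ref{main} with $d=1$ and $R=\ZZ$.
\end{proof}

\begin{remark}\label{lens}
If $1/p\notin R$, there is no correspondence with property (a) in dimension
$2p$. Let $X$ be the standard $2p$-skeleton of the infinite lens space
$B\ZZ/p$. Let $A=C(X)\ot D$, where $D$ is the stable UCT Kirchberg algebra
with $K_0(D)=R$ and $K_1(D)=0$. Suppose that a complex $C$ satisfies (a).
The element $1\in K^0(X)\ot R$ gives a class in $H^0(X,C)$ which freely
generates the cohomology of each stalk. So $C$ is quasi-isomorphic to the
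constant sheaf $R$, and $K^0(X)\ot R\cong H^{\mathrm{even}}(X;R)$. The
torsion of the right side has exponent $p$, whereas the left side has an
element of order $p^2$ \cite{Kam}. We do not know whether $p$ has to be
inverted in dimensions $2p-2$ and $2p-1$.
\end{remark}

For a field $A$ over a compact interval, let $\FK(A)$ consist of the total
K-theory groups of $A(Y)$ for all subintervals $Y$, with the Bockstein
operations and the maps of the six-term sequences relating them. It depends
only on $\cF_A$, it is defined in the same way for every sheaf of
$KU$-modules, and it commutes with sequential colimits of sheaves.

\begin{theorem}\label{counter}
There are $A,B\in\Kir([0,4])$ which are not isomorphic as continuous fields
although $\FK(A)\cong\FK(B)$.
\end{theorem}

The proof uses a morphism of exact triangles that does not come from a
homotopy commutative square. This phenomenon goes back to Neeman, and the
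one below is of the kind studied in \cite{CF}. The idea of inserting a
defect along a convergent sequence is that of \cite{DEi}.

\begin{proof}
\emph{Step 1: arrows.} An arrow $a=(a_1\to a_2)$ in $\Perf_{KU}$ gives an
exact triangle $a_1\to a_2\to a_3\to\Sigma a_1$. A \emph{weak morphism}
$a\to b$ will mean a morphism of these triangles in the homotopy category.
Each morphism of arrows gives a weak morphism. Consider the triangle
\[
KU\xrightarrow{\ 2\ }KU\xrightarrow{\ \rho\ }KU/2
\xrightarrow{\ \beta\ }\Sigma KU.
\]
Let $c$ be the arrow $2$ and let $b$ be the arrow $\rho$. For an arrow $a$,
define the finite group
\[
Q(a)=\operatorname{coker}\Bigl([c,a]\to\bigoplus_{i=1}^3[c_i,a_i]\Bigr)
\ot\ZZ/4.
\]
The triple $\alpha=(0,\rho,0)$ is a weak morphism $c\to b$. We claim that
its class in $Q(b)$ is nonzero. Since $\pi_1(KU/2)=0$, a morphism
$\gamma:c\to b$ is determined by $\gamma_1\in2\ZZ$ and $\gamma_2\in\ZZ/2$,
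and these are arbitrary. The target group is $\ZZ\oplus\ZZ/2\oplus\ZZ/2$.
So the cokernel has order $4$ and equals $Q(b)$. The morphism with
$(\gamma_1,\gamma_2)=(0,\rho)$ is the composite $c\to(0\to KU/2)\to b$, and
it has $\gamma_3=\beta\ne0$. This proves the claim.

Let
\[
r=(c_1\xrightarrow{\,=\,}c_1)\oplus(0\to c_2)\oplus(\Sigma^{-1}c_3\to0).
\]
Both the morphisms and the weak morphisms from the $i$-th summand to an
arrow $a$ correspond bijectively to $[c_i,a_i]$. So every weak morphism
defined on $r$ comes from a morphism. Let $\lambda:r\to c$ correspond to
the identity maps of the $c_i$, and let $\mu:r\to b$ induce
$\alpha\lambda$. The inclusions $c_i\to r_i$ define an element
$\xi\in Q(r)$ with $Q(\lambda)\xi=[\mathrm{id}]=0$ and
$Q(\mu)\xi=[\alpha]\neq0$. Put $q=c\oplus b$, and define
$\varphi,\psi:r\to q$ by $\varphi=(\lambda,0)$ and $\psi=(\lambda,\mu)$.
Then
\begin{equation}\label{kernels}
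\ker Q(\psi)\subsetneq\ker Q(\varphi).
\end{equation}
On the other hand $\psi=\theta\varphi$ as weak morphisms, where $\theta$ is
the weak automorphism
$\left(\begin{smallmatrix}1&0\\ \alpha&1\end{smallmatrix}\right)$ of $q$.

\emph{Step 2: the sheaves.} For $0\le\varepsilon<1/2$, let $a^\varepsilon$
be the pullback of the diagram $0\to a_1\to a_2\to0$, regarded as a sheaf
on $\{0<1<2<3\}$, along the continuous map
\[
[0,4]\ni t\longmapsto\#\{i\in\{1,2,3\}:t>i+\varepsilon\}.
\]
Its stalks are $a_1$ on $(1+\varepsilon,2+\varepsilon]$, $a_2$ on
$(2+\varepsilon,3+\varepsilon]$, and zero elsewhere. The displayed map
increases as $\varepsilon$ decreases, so there are natural maps
$a^\varepsilon\to a^{\varepsilon'}$ for $\varepsilon'<\varepsilon$. Put
$\varepsilon_n=4^{-n}$. For a morphism $\chi:r\to q$ define
\[
\cF_\chi=\varinjlim_n\ \bigl(q^{\varepsilon_1}\oplus\cdots\oplus
q^{\varepsilon_{n-1}}\oplus r^{\varepsilon_n}\bigr).
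\]
The connecting map is the identity on the first $n-1$ summands. It sends
$r^{\varepsilon_n}$ to $q^{\varepsilon_n}\oplus r^{\varepsilon_{n+1}}$ by
$\chi$ and the natural map. These sheaves are countable. By
Proposition~\ref{range} there are fields $A$ and $B$ with
$\cF_A\simeq\cF_\varphi$ and $\cF_B\simeq\cF_\psi$.

For a sheaf $\cF$ put $V_t=\Gamma([t,4],\cF)$, with the restriction maps
$V_s\to V_t$ for $s\le t$. If $\cF=a^\varepsilon$, the sections over a
closed interval are the stalk at its left endpoint. So $V_t$ is the stalk
at $t$, and for $s<t$ the values of $\Gamma_c$ on $[s,t]$, $(s,t]$, $[s,t)$
and $(s,t)$ are respectively
\[
V_s,\qquad0,\qquad\operatorname{fib}(V_s\to V_t),\qquad\Sigma^{-1}V_t.
\]
Each of these is zero or a shift of some $a_i$. The six-term maps, and the
maps induced by $a^\varepsilon\to a^{\varepsilon'}$, are up to sign zero
maps, identities, or maps of the triangle of $a$. Hence
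$\FK(a^\varepsilon)$ is functorial for weak morphisms, compatibly with the
change of $\varepsilon$. Applying $\theta$ to each summand
$q^{\varepsilon_j}$ and the identity to $r^{\varepsilon_n}$, we obtain
$\FK(A)\cong\FK(B)$.

\emph{Step 3: the sheaves are not equivalent.} For a sheaf $\cF$, let $v$
be the arrow $V_{3/2}\to V_{5/2}$. For $0\le\delta<1/2$ put
\[
G_1^\delta=V_{3/2}/V_{1+\delta},\qquad G_2^\delta=V_{3+\delta},\qquad
G_3^\delta=V_{5/2}/V_{2+\delta},
\]
where the quotients denote cofibers. There are natural maps
$v_i\to G_i^0\to G_i^\delta$. Define
\begin{align*}
Q^\delta(\cF)&=\operatorname{coker}\Bigl([c,v]\to
\bigoplus_{i=1}^3[c_i,G_i^\delta]\Bigr)\ot\ZZ/4,\\
N(\cF)&=\bigcap_{\delta>0}\ker\bigl(Q^0(\cF)\to Q^\delta(\cF)\bigr).
\end{align*}
The group $N(\cF)$ is an invariant of $\cF$, and each $Q^\delta$ commutes
with finite sums and sequential colimits.

For $\cF=a^\varepsilon$ we have $v=a$. Moreover $G_i^\delta=a_i$ if
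$\delta\le\varepsilon$, and $G_i^\delta=0$ otherwise. So
$Q^\delta(a^\varepsilon)$ is $Q(a)$ in the first case and zero in the
second. It follows that
\[
Q^0(\cF_\chi)=\varinjlim_n\bigl(Q(q)^{n-1}\oplus Q(r)\bigr),
\]
with the injective connecting maps $(y,x)\mapsto(y,Q(\chi)x,x)$. For
$\delta>0$, the map to $Q^\delta(\cF_\chi)$ is the projection onto those
copies of $Q(q)$ whose index $j$ satisfies $\varepsilon_j\ge\delta$.
Therefore $N(\cF_\chi)\cong\ker Q(\chi)$. By \eqref{kernels}, the finite
groups $N(\cF_A)$ and $N(\cF_B)$ have different orders. Hence $A$ and $B$
are not isomorphic as fields.
\end{proof}

\end{document}
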